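\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\renewcommand{\H}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Ball}{\mathrm{Ball}}

\title{Exact growth and sharp expansion of hyperbolic half planar triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the domain Markov half planar triangulations with parameter $\alpha\in(2/3,1)$. Ray showed that their volume growth lies between two exponentials and that they have anchored expansion. We make both statements sharp. The ball of radius $r$, its hull and the boundary of the hull are almost surely asymptotic to explicit multiples of $W\mu^{-r}$, where $\mu$ and the law of $W$ are explicit. The anchored expansion constant equals $(3\alpha-2)^{3/2}$ up to absolute constant factors, over the whole range of $\alpha$. We also show that every infinite percolation cluster has exponential growth and anchored expansion.
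\end{abstract}

\section{Introduction}

Angel and Ray \cite{AR} classified the half planar triangulations with the domain Markov property, and Ray \cite{Ray} proved that the supercritical ones are hyperbolic in two senses: they grow exponentially and they have anchored expansion. His upper and lower growth rates do not match, and the size of the expansion constant is not determined. Here we find the exact asymptotics of the volume, including the law of the random prefactor, and the order of the expansion constant. We then carry the two hyperbolicity properties over to percolation clusters. This answers Question 6.1 of \cite{Ray} and three of the four parts of Question 6.2.

A \textbf{half planar triangulation} is a locally finite, one-ended planar map whose external face is bounded by a bi-infinite simple path and whose other faces are triangles. Multiple edges are allowed and loops are not. The map is rooted at a boundary edge pointing to the right, with initial vertex $\rho$. Sets of triangles are split into components according to adjacency along edges. The \textbf{hull} of a finite set of triangles is obtained by adding the finite components of its complement. A \textbf{dual path} is a sequence of distinct triangles in which consecutive ones share an edge. It starts at a boundary edge $e$ if $e$ is a side of its first triangle.

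\section{Main results}

By \cite{AR}, the translation invariant, domain Markov laws on half planar triangulations form a family $(\H_\alpha)_{0\le\alpha<1}$, where $\alpha$ is the probability that the triangle on the root edge has an internal vertex. Throughout, $\alpha\in(2/3,1)$ and $T$ has law $\H_\alpha$. We put
\[
\mu=\frac{1-\sqrt{3-2/\alpha}}{1+\sqrt{3-2/\alpha}}\in(0,1).
\]

\subsection{Geometry}

\subsubsection{Volume growth}

Let $\Ball_r$ be the set of vertices at distance at most $r$ from $\rho$. Let $B_r$ be the hull of the triangles having a vertex in $\Ball_{r-1}$, and let $\partial B_r$ be the path which separates it from the rest of $T$. We take $B_0=\partial B_0=\{\rho\}$. For these objects $|\cdot|$ counts vertices, and $L_r=|\partial B_r|-1$ is the number of edges of $\partial B_r$.

Theorem 2.2 of \cite{Ray} states that $|B_r|$ and $|\partial B_r|$ eventually lie between $c^r$ and $C^r$ for some $C>c>1$. To state the exact result, define
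\begin{equation}\label{eq:gamma}
\gamma=\mu\,\sum_{j\ge0}\frac{\mu^{2j}(1-\mu^j)}{(1-\mu^{j+1})^2(1-\mu^{j+2})}\Bigg/\sum_{j\ge0}\frac{\mu^{2j}(1-\mu^{2j+3})}{(1-\mu^{j+1})^2(1-\mu^{j+2})^2}.
\end{equation}
Let $J$ be a nonnegative integer valued variable, independent of $T$, with
\[
\P(J\le j)=a_j:=\frac{1-\mu^{j+1}}{1-\mu^{j+2}},\qquad j\ge-1 .
\]

\begin{thm}\label{thm:growth}
There is a random variable $W\in(0,\infty)$ such that almost surely
\[
\mu^r|\partial B_r|\to\frac{W}{(1-\mu)^2},\qquad
\mu^r|B_r|\to\frac{(1+\mu^2)W}{(1-\mu)^4},\qquad
\mu^r|\Ball_r|\to\frac{(1+\gamma)W}{(1-\mu)^4}.
\]
The product $\mu^JW$ is exponential with mean $1$. The law of $W$ has no atoms and is determined by its moments
\[
\E W^s=\frac{\Gamma(1+s)}{(1-\mu^s)\sum_{j\ge0}a_j\mu^{sj}},\qquad s>0.
\]
\end{thm}

The variable $W$ is not itself exponential, since $\E W^2<2(\E W)^2$. The ball occupies an asymptotic fraction $(1+\gamma)/(1+\mu^2)$ of its hull. This fraction always exceeds $1/2$, and it tends to $1/2$ as $\alpha\downarrow2/3$ (see the end of Appendix \ref{app}).

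The law of $W$ comes from an identity at finite radius, which determines the laws of $L_1,L_2,\dots$ one after another.

\begin{thm}\label{thm:exact}
For all $r\ge0$ and $k\ge1$,
\[
\P(L_{r-J}\ge k\mid J\le r)=(a_{r-1}/a_r)^k .
\]
\end{thm}

The closest earlier result is due to Curien \cite[Theorem 2]{Cu} and concerns the full plane analogue of $T$. He proved almost sure convergence of the normalized hull perimeter and hull volume, with the same rate and the same ratio as above, and he expected his method to apply to the half plane. His theorem does not give the law of the limit or the volume of the ball. Our proof uses a half plane version of Krikun's skeleton decomposition \cite{Kr}, which Budzinski \cite{B2} applied to hyperbolic triangulations of the full plane.

\subsubsection{Anchored expansion}

For a finite set $S$ of vertices of a graph, $|S|_E$ is the sum of its degrees and $\partial_ES$ is the set of edges with exactly one endpoint in $S$. The \textbf{anchored expansion constant} is
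\[
i_E^*=\lim_{n\to\infty}\inf\left\{\frac{|\partial_ES|}{|S|_E}:\ S\text{ connected},\ \rho\in S,\ n\le|S|_E<\infty\right\}.
\]
In a connected graph it does not depend on the vertex $\rho$. Theorem 2.3 of \cite{Ray} states that $i_E^*(T)>0$.

\begin{thm}\label{thm:anchored}
There are absolute constants $0<c<C<\infty$ such that for every $\alpha\in(2/3,1)$, almost surely,
\[
c\,(3\alpha-2)^{3/2}\le i_E^*(T)\le C\,(3\alpha-2)^{3/2}.
\]
\end{thm}

The exponent $3/2$ lies strictly between those suggested by earlier arguments. Hulls have a boundary to volume ratio of order $3\alpha-2$, so they are far from optimal near $\alpha=2/3$. On the other side, the first moment count of separating loops in \cite{Ray} gains a factor $e^{-t}$ per enclosed vertex, with $t$ only of order $(3\alpha-2)^2$. We replace this count by a coarse-grained exploration at the scale $(3\alpha-2)^{-1/2}$, which is the length scale of the near-critical limit in \cite{B1}. For isoperimetry in critical maps see \cite{Kr,LL}, and for the analogous near-critical problem for percolation on transitive graphs see \cite{Hu}.

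\subsection{Percolation}

Colour the vertices of $T$ independently, black with probability $p$ and white otherwise. By \cite[Theorem 2.7]{Ray}, infinite black clusters exist exactly when $p$ exceeds
\[
p_c=\tfrac12\big(1-\sqrt{3-2/\alpha}\big)=\mu/(1+\mu).
\]

\begin{thm}\label{thm:perc}
Let $p\in(p_c,1)$. There is $\eta=\eta(\alpha,p)>0$ such that almost surely every infinite black cluster has anchored expansion constant at least $\eta$, has exponential volume growth, and is transient.
\end{thm}

These properties are asked for in \cite[Question 6.2]{Ray}. Archer and Croydon \cite{ArC} recall the question in their study of critical clusters.

\section{Background}

We use the parameters
\[
\theta=\frac{1-\alpha}2,\qquad \beta=\alpha\theta,\qquad q=\alpha\beta,\qquad h=\frac{\theta}{\alpha}=\frac{\mu}{(1+\mu)^2},\qquad \eps=1-\mu .
\]
Since $3\alpha-2=\eps^2/(1+4\mu+\mu^2)$, we have
\begin{equation}\label{eq:eps}
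\eps^2/6\le3\alpha-2\le\eps^2 .
\end{equation}
Let $G(z)=\sum_n\Cat_nz^n$ be the generating function of the Catalan numbers. It satisfies $G=1+zG^2$ and $G'=G^2/\sqrt{1-4z}$, so that $G(h)=1+\mu$ and $hG'(h)=\mu(1+\mu)/\eps$. Outside Section \ref{sec:perc}, the letter $C$ denotes absolute constants whose value may vary.

We need the following description of $\H_\alpha$ (see \cite{AR} and \cite[Lemma 4.8]{Ray}). Let $Q$ be a triangulation of a polygon with $N$ internal vertices, whose boundary is divided into a lower arc of $b\ge1$ edges and an upper arc of $k\ge1$ edges. The probability that $Q$ occurs in $T$, meeting the boundary exactly along its lower arc and in a prescribed position, is
\begin{equation}\label{eq:prob}
q^N\alpha^{k-1}\beta^{b-1}.
\end{equation}
Given this event, the rest of the map has law $\H_\alpha$. Formula \eqref{eq:prob} determines $\H_\alpha$, which is therefore invariant under reflection.

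\subsection{Free triangulations and slots}

Let $Z_p(q)$ be the sum of $q^N$ over rooted triangulations of the $p$-gon, where $N$ is the number of internal vertices. As usual, the $2$-gon may be filled by gluing its two sides together. In our parameters, the classical formula quoted in \cite[Proposition 3.3]{Ray} reads
\[
Z_{n+2}(q)=\alpha^{-2n-2}(\alpha\,\Cat_n-\theta\,\Cat_{n+1}).
\]
Differentiating in $\alpha$, with $dq/d\alpha=\alpha(2-3\alpha)/2$, gives
\begin{equation}\label{eq:Zprime}
Z_{n+2}'(q)=(n+1)\Cat_{n+1}\,\alpha^{-2n-4}.
\end{equation}
By monotone convergence this also holds at $\alpha=2/3$, $q=2/27$.

A \textbf{slot} is a triangulation of a polygon with a distinguished boundary vertex, the \textbf{apex}. The other boundary vertices form a path, the \textbf{base}. We write $\xi\ge0$ for the number of edges of the base and $N$ for the number of internal vertices. Give each slot the weight $\alpha\beta^\xi q^N$. The slots with $\xi=n$ have total weight
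\[
\nu(n)=\alpha\beta^nZ_{n+2}(q)=\Cat_nh^n-\Cat_{n+1}h^{n+1}.
\]
These numbers sum to $1$, so the weights define a random slot, which we call a \textbf{free slot}. It satisfies
\begin{equation}\label{eq:slot}
\P(\xi\ge n)=\Cat_nh^n,\qquad \E[N;\xi=n]=(n+1)\Cat_{n+1}h^{n+1}.
\end{equation}
In particular $\E\xi=\mu$ and $\E[1+N]=(1+\mu^2)/\eps$.

The function $g(x)=\E x^\xi$ can be iterated explicitly, as for triangulations with loops \cite{Me,B2}. For $u\in[0,1]$ put
\[
x(u)=\frac{(1-u)(1-\mu^2u)}{(1-\mu u)^2}=1-\frac{\eps^2u}{(1-\mu u)^2}\in[0,1].
\]

\begin{lem}\label{lem:iterate}
We have $G(hx(u))=(1+\mu)\dfrac{1-\mu u}{1-\mu^2u}$ and $g(x(u))=x(\mu u)$.
\end{lem}

\begin{proof}
The number $y=(1+\mu)(1-\mu u)/(1-\mu^2u)$ solves $y=1+hx(u)y^2$ and lies in $[1,2)$, so it is the root $G(hx(u))$. By \eqref{eq:slot},
\[
\frac{1-g(x)}{1-x}=\sum_{n\ge0}\Cat_{n+1}h^{n+1}x^n=hG(hx)^2.
\]
Hence $1-g(x(u))=\eps^2\mu u/(1-\mu^2u)^2$.
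\end{proof}

\subsection{Peeling}

To \textbf{peel} a boundary edge is to reveal and remove the hull of the triangle on it \cite{An}. If each edge is chosen using only what has been revealed, the steps are i.i.d., and at a finite stopping time the unrevealed map has law $\H_\alpha$ and is independent of the past \cite{AR}.

By \eqref{eq:prob}, a step is of one of three kinds. With probability $\alpha$ the third vertex of the triangle is internal. With probability $\theta$ it lies on the boundary to the right, and with probability $\theta$ to the left. In the last two cases the triangle encloses a free slot, and it swallows $\xi+1$ boundary edges besides the peeled one.

Let $X$ be the change in the boundary length and $F$ the number of triangles revealed. Thus $(X,F)=(1,1)$ in the first case and $(X,F)=(-\xi-1,\,1+\xi+2N)$ in the other two. Let $R$ be the number of edges swallowed to the right. Then
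\begin{equation}\label{eq:step}
\E X=\frac{\alpha\eps}{1+\mu}\in(0,\eps),\qquad \E F\le\frac C\eps,\qquad \P(R\ge j)=\theta\,\Cat_{j-1}h^{j-1}\quad(j\ge1).
\end{equation}
The next estimate is uniform in $\alpha$.

\begin{lem}\label{lem:moment}
Let $Y=\eps^2|X|+\eps^4F$ and $\lambda_0=1/384$. Then $\E[Y^2e^{\lambda_0Y}]\le C\eps^3$.
\end{lem}

\begin{proof}
In a step of the first kind $Y\le2\eps^2$. Otherwise $Y\le4\max(U_1,U_2)$, where $U_1=\eps^2(\xi+1)$ and $U_2=\eps^4N$. So it suffices to show that $\E[U_i^2e^{U_i/96}]\le C\eps^3$ for $i=1,2$.

As $4h=1-\eps^2/(1+\mu)^2$, we get $\P(\xi\ge n)\le C(n+1)^{-3/2}e^{-\eps^2n/4}$ from \eqref{eq:slot}. Summation by parts gives
\[
\E[U_1^2e^{U_1/96}]\le C\eps^4\sum_{n\ge0}(n+1)^{-1/2}e^{-\eps^2n/8}\le C\eps^3 .
\]
For $U_2$, let $s=2/(27q)$. By \eqref{eq:eps},
\[
\log s\ge1-\frac{27q}2=\frac{(3\alpha+1)(3\alpha-2)^2}4\ge\frac{\eps^4}{48},\qquad
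1-9\beta=\frac{(3\alpha-1)(3\alpha-2)}2\ge\frac{\eps^2}{12}.
\]
Using \eqref{eq:Zprime} at $2/27$,
\[
\E[Ns^N]=\alpha\sum_{n\ge0}\beta^n\,\tfrac2{27}Z'_{n+2}(\tfrac2{27})=\tfrac{3\alpha}8\,G'(9\beta/4)\le C/\eps .
\]
Thus $\E[U_2^2e^{U_2/96}]\le C\,\E[U_2e^{U_2/48}]\le C\eps^3$.
\end{proof}

\section{Geometry}

\subsection{The structure of a layer}\label{sec:layer}

Let $I$ be a boundary segment with $\ell\ge0$ edges. The \textbf{layer} over $I$ is the hull of the triangles having a vertex in $I$. Since $I$ is connected, the layer is a triangulation of a polygon. Its lower arc extends $I$ on both sides, and its upper arc is a simple path of some length $k\ge1$ which avoids $I$.

Each edge of the upper arc is a side of a triangle with third vertex in $I$. These $k$ triangles cut the rest of the layer into $k+1$ polygons. The first and the last are the \textbf{end pieces}. The other $k-1$ are slots with apex on the upper arc and base in $I$, which we call the \textbf{inner slots}. Conversely, glue any such polygons to $k$ triangles, in such a way that their shares of $I$ add up to $\ell$ edges. The result is a loopless triangulation, and if it occurs in $T$ then it is the layer over $I$.

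\begin{lem}\label{lem:layer}
Let $\Delta_1,\Delta_2,\dots$ be independent free slots with base lengths $\xi_1,\xi_2,\dots$, and let $\tau=\min\{k:\xi_1+\dots+\xi_k>\ell\}$. The length of the upper arc and the inner slots have the joint law of $(\tau,\Delta_1,\dots,\Delta_{\tau-1})$. The expected number of vertices in the end pieces is bounded uniformly in $\ell$.
\end{lem}

\begin{proof}
Fix the inner slots. Let $w$ be the product of their probabilities as free slots, and let $\ell-a$ be the sum of their base lengths. Suppose that the end pieces are an $(n+2)$-gon and an $(n'+2)$-gon, having $j\le n$ and $j'\le n'$ edges in $I$, where $j+j'=a$. The lower arc then has $\ell-a+n+n'+2$ edges. Summing \eqref{eq:prob} over the fillings of the end pieces gives
\begin{equation}\label{eq:ends}
w\,\beta^{n+n'+1}Z_{n+2}(q)Z_{n'+2}(q)=w\,h\,\nu(n)\nu(n').
\end{equation}
By \eqref{eq:slot}, the sum over $n,n',j,j'$ is
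\[
w\,h^{a+1}\sum_{j+j'=a}\Cat_j\Cat_{j'}=w\,\Cat_{a+1}h^{a+1}=w\,\P(\xi>a).
\]
This proves the first claim.

For fixed $a$, the sum of $w$ over all choices of inner slots is the expected number of visits of the partial sums of $(\xi_i)$ to $\ell-a$. This is at most $1/\P(\xi>0)=1/h$. So by \eqref{eq:ends}, a given end piece is an $(n+2)$-gon with probability at most $(1+\mu)(n+1)\nu(n)$. Given its size, it is filled like a free slot. Its expected number of vertices is therefore at most $2\E[(\xi+1)(\xi+2+N)]$, which is finite by Lemma \ref{lem:moment}.
\end{proof}

The hull $B_{r+1}$ is obtained from $B_r$ by adding the layer over $\partial B_r$ in the complement of $B_r$. We call this the $(r+1)$th layer. By the domain Markov property, Lemma \ref{lem:layer} describes it conditionally on $B_r$, with $\ell=L_r$.

\subsection{Boundary sizes}

By Lemma \ref{lem:layer}, $(L_r)$ is a Markov chain started from $0$, and its kernel $\mathsf P$ is given by
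\begin{equation}\label{eq:kernel}
\P(L_{r+1}>k\mid L_r=\ell)=\P(\xi_1+\dots+\xi_k\le\ell),\qquad k\ge0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Let $x_r=x(\mu^r)=a_{r-1}/a_r$, and let $\pi_r$ be the geometric law on $\{0,1,\dots\}$ with $\pi_r([k,\infty))=x_r^k$. Note that $\pi_0=\delta_0$. By \eqref{eq:kernel} and Lemma \ref{lem:iterate},
\[
\pi_r\mathsf P\big((k,\infty)\big)=\E x_r^{\xi_1+\dots+\xi_k}=x_{r+1}^k .
\]
So $\pi_r\mathsf P$ is $\pi_{r+1}$ conditioned to be positive. Equivalently,
\[
a_{r+1}\pi_{r+1}=(a_{r+1}-a_r)\delta_0+a_r\pi_r\mathsf P .
\]
By induction, $a_r\pi_r=\sum_{j=0}^r(a_j-a_{j-1})\,\delta_0\mathsf P^{r-j}$, which is the claim.
\end{proof}

\begin{lem}\label{lem:W}
We have $\sup_r\mu^r\E L_r<\infty$, and $\eps^2\mu^rL_r$ converges almost surely to a variable $W$ with the law described in Theorem \ref{thm:growth}.
\end{lem}

\begin{proof}
Since $\P(J=0)>1/2$, Theorem \ref{thm:exact} gives $\P(L_r\ge k)\le2x_r^k\le2\exp(-k\eps^2\mu^r)$. This bounds $\mu^r\E L_r$. By Wald's identity and Lemma \ref{lem:layer}, $\mu\,\E[L_{r+1}\mid B_r]>L_r$. So $\eps^2\mu^rL_r$ is a submartingale bounded in $L^1$, and it has a finite almost sure limit $W$.

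Consequently $\eps^2\mu^rL_{r-J}\to\mu^JW$. As $1-x_r\sim\eps^2\mu^r$ and $\P(J\le r)\to1$, Theorem \ref{thm:exact} shows that this limit is exponential with mean $1$. Hence $W$ has no atoms, and in particular $W>0$. Independence gives $\E W^s=\Gamma(1+s)/\E\mu^{sJ}$, which is the stated formula. These moments are at most $2\Gamma(1+s)$, so they determine the law.
\end{proof}

\subsection{Hull and ball volumes}

The \textbf{depth} of a vertex of a slot is its distance to the base within the slot. Let $N_j$ be the number of internal vertices of depth greater than $j$. The following computation is deferred to Appendix \ref{app}.

\begin{lem}\label{lem:depth}
For a free slot, $\sum_{j\ge1}\mu^{j-1}\E N_j=(\mu^2-\gamma)/\eps^2$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Lemma \ref{lem:W} gives the first limit and the law of $W$. Let $f$ be a function of a slot with $0\le f\le1+N$, and let $\Sigma_r(f)$ be its sum over the inner slots of the $r$th layer. Given $B_{r-1}$, the difference $\Sigma_r(f)-L_r\E f$ is distributed as
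\[
\sum_{i\le\tau}\big(f(\Delta_i)-\E f\big)-f(\Delta_\tau).
\]
Wald's identities, with $f(\Delta_\tau)^2\le\sum_{i\le\tau}f(\Delta_i)^2$, show that its second moment is at most $4\E[f^2]\,\E L_r=O(\mu^{-r})$. After multiplication by $\mu^{2r}$ this is summable, so
\begin{equation}\label{eq:lln}
\mu^r\Sigma_r(f)\to\eps^{-2}W\,\E f\qquad\text{almost surely.}
\end{equation}
The number of vertices in the end pieces of the first $r$ layers has mean $O(r)$. It is therefore almost surely $o(\mu^{-r})$.

Every other vertex added in a layer is the apex or an internal vertex of an inner slot. Hence $|B_r|=\sum_{i\le r}\Sigma_i(1+N)+o(\mu^{-r})$, and \eqref{eq:lln} gives
\[
\mu^r|B_r|\to\eps^{-3}W\,\E[1+N]=(1+\mu^2)\eps^{-4}W .
\]

In an inner slot of the $i$th layer, the base is at distance $i-1$ from $\rho$. The apex is at distance $i$ and is adjacent to the base. So an internal vertex of depth $d$ is at distance exactly $i-1+d$ from $\rho$, and
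\[
|B_r|-|\Ball_r|=\sum_{j=1}^{r}\Sigma_{r-j+1}(N_j)+o(\mu^{-r}).
\]
After multiplication by $\mu^r$, the $j$th term is at most $\mu^{j-1}\sup_i\mu^i\Sigma_i(1+N)$, and the supremum is finite. Dominated convergence, \eqref{eq:lln} and Lemma \ref{lem:depth} give
\[
\mu^r\big(|B_r|-|\Ball_r|\big)\to(\mu^2-\gamma)\eps^{-4}W. \qedhere
\]
\end{proof}

\subsection{Anchored expansion}

In view of \eqref{eq:eps}, we have to show that $i_E^*(T)$ is of order $\eps^3$. The natural unit is a region of radius $\eps^{-1}$, which has boundary length about $\eps^{-2}$ and volume about $\eps^{-4}$. For the lower bound we cover the hull of any cut of length $n\eps^{-1}$ by about $n$ such regions. For the upper bound we show that the boundary of a hull can be shortened by a factor of order $\eps$.

\subsubsection{Dual layers}

Edge cuts correspond to dual paths, so we explore the map according to the dual distance, in the spirit of \cite{CLG}. Let $I$ be a boundary segment with $\ell\ge1$ edges. The \textbf{dual layer} over $I$ is the hull of the triangles having a side in $I$. We reveal it by peeling the leftmost edge of $I$ still on the boundary, until none is left. This takes $\sigma\le\ell$ steps.

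The new boundary edges form a nonempty segment $I_1$. Repeating the construction gives segments $I_2,I_3,\dots$, and we set $I_0=I$. Write $\ell_k$ for the number of edges of $I_k$ and $V_k$ for the number of triangles in the first $k$ dual layers. The construction has two properties, the second of which follows by induction on $k$.
\begin{itemize}
\item[(a)] Each edge of $I_k$ is a side of a triangle of the $k$th dual layer which also has a side in $I_{k-1}$.
\item[(b)] The first $k$ dual layers contain every dual path of at most $k$ triangles starting at an edge of $I$.
\end{itemize}

Let $O_-$ and $O_+$ be the numbers of boundary edges to the left and to the right of $I$ which are covered by the first dual layer. They have the same law by reflection invariance, and
\begin{equation}\label{eq:length}
\ell_1=\ell+\sum_{t\le\sigma}X_t+O_-+O_+ .
\end{equation}
The time $\sigma$ is the first at which the partial sums of $1+R_t$ reach or exceed $\ell$, and $O_+$ is the excess. Let $u_i$ be the probability that these sums visit $i$. Then
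\begin{equation}\label{eq:over}
\P(O_+=j)=\sum_{i=0}^{\ell-1}u_i\,\P(R=j+\ell-1-i)\le\P(R\ge j).
\end{equation}
By the renewal theorem, $\P(O_+=j)\to\P(R\ge j)/(1+\E R)$ as $\ell\to\infty$. Dominated convergence and \eqref{eq:step} now give
\begin{equation}\label{eq:v}
\lim_{\ell\to\infty}\E O_+=v:=\frac{\theta(1+\mu)}{\eps\,(1+\theta(1+\mu))}\ge\frac{\theta}{2\eps}.
\end{equation}

From now on $m=\lceil1/\eps\rceil$.

\begin{lem}\label{lem:block}
There are absolute constants $\lambda\in(0,1)$ and $K<\infty$ such that for all $\ell\ge1$,
\[
\E\exp\big(\lambda\eps^2\ell_m+\lambda\eps^4V_m\big)\le\exp(\eps^2\ell+K).
\]
\end{lem}

\begin{proof}
Let $0\le b\le a\le\lambda_0/3$ and put $\psi=\log\E\exp(3a\eps^2X+3b\eps^4F)$. Jensen's inequality gives $\psi\ge0$. The bound $e^y\le1+y+y^2e^{|y|}$, together with \eqref{eq:step} and Lemma \ref{lem:moment}, gives $\psi\le Ca\eps^3$. Since $\sigma\le\ell$, optional stopping yields
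\[
\E\exp\Big(3a\eps^2\sum_{t\le\sigma}X_t+3b\eps^4V_1\Big)\le e^{\ell\psi}\le e^{Ca\eps^3\ell}.
\]
By \eqref{eq:over}, the inequality $\eps^2R\le Y$ and Lemma \ref{lem:moment},
\[
\E e^{3a\eps^2O_\pm}\le1+\E\big[R\,(e^{3a\eps^2R}-1)\big]\le1+\eps^{-2}\E[Y^2e^{\lambda_0Y}]\le e^{C\eps}.
\]
We combine these three bounds using \eqref{eq:length} and H\"older's inequality. For an absolute constant $C_0$,
\[
\E\exp\big(a\eps^2\ell_1+b\eps^4V_1\big)\le\exp\big((1+C_0\eps)a\eps^2\ell+C_0\eps\big).
\]
Take $\lambda=e^{-2C_0}\lambda_0/3$. Apply the last inequality conditionally to the $m$ layers, from the last to the first, with $b=\lambda$ and $a=\lambda(1+C_0\eps)^i$ for $i=0,\dots,m-1$. Since $m\eps\le2$, we have $\lambda(1+C_0\eps)^m\le\lambda_0/3<1$. The lemma follows with $K=2C_0$.
\end{proof}

\subsubsection{The lower bound}

\begin{prop}\label{prop:cover}
There is an absolute constant $A$ with the following property. For each boundary edge $e$ and each integer $n\ge1$, with probability at least $1-3e^{-n}$, every dual path of at most $n/\eps$ triangles starting at $e$ has a hull with fewer than $An\eps^{-4}$ triangles.
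\end{prop}

\begin{proof}
We define explorations driven by words in the letters $0$ and $1$. Some edges on the boundary of the unrevealed map are \emph{pending} and some are \emph{cleared}. Initially $e$ is pending and no other edge has a status. Put $s=\lceil\eps^{-2}\rceil$, so that $1\le\eps^2s\le2$.

\begin{description}
\item[Algorithm:] Let the \emph{block} consist of the $s$ leftmost pending edges, or all of them if there are fewer. Read the next letter. If it is $0$, the edges of the block become cleared. If it is $1$, reveal $m$ dual layers over the block in the unrevealed map. The edges which leave the boundary then lose their status, and the new boundary edges become pending. Stop when no edge is pending.
\end{description}

By induction, the edges with a status form a segment, with the cleared ones on the left. This segment contains every edge between a revealed and an unrevealed triangle. If the algorithm stops, we make a \emph{final step}, which reveals $m$ dual layers over the whole segment.

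\emph{Every short path is covered by some word.} Let $\Lambda$ be a dual path as in the statement. Choose the letter $1$ exactly when doing so reveals at least $m$ new triangles of $\Lambda$. This happens at most $n$ times, so the algorithm stops.

We claim that all of $\Lambda$ is revealed after the final step. Consider a maximal run of consecutive triangles of $\Lambda$ which are unrevealed when the algorithm stops. It starts at a cleared edge. When this edge was cleared, the run was a dual path in the unrevealed map starting at an edge of the block. By (b) and the choice of the letter $0$, the run has fewer than $m$ triangles. By (b) again, it is revealed in the final step, which proves the claim. The unrevealed triangles form an infinite connected set, so the hull of $\Lambda$ is revealed as well.

\emph{No word reveals much.} Fix a deterministic word $w$ of length $Mn$ with at most $n$ ones, where the integer $M\ge2$ is chosen below. Run the algorithm until it stops or $w$ is exhausted. Let $P_w$ be the number of edges which are ever pending and $V_w$ the number of triangles revealed. Let $V_w'$ be the number of triangles revealed in the final step, with $V'_w=0$ if the algorithm has not stopped.

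Since $w$ is fixed, Lemma \ref{lem:block} applies conditionally on the past to each letter $1$ and to the final step. Therefore
\[
\E e^{\lambda\eps^2P_w+\lambda\eps^4V_w}\le e^{(K+3)n},\qquad
\E\big[e^{\lambda\eps^4V_w'}\mid P_w\big]\le e^{\eps^2P_w+K}.
\]
Markov's inequality gives
\begin{align*}
\P\big(\eps^2P_w\ge(M-1)n\big)&\le e^{(K+3-\lambda(M-1))n},\\
\P\big(\eps^4V_w\ge An/2\big)&\le e^{(K+3-\lambda A/2)n},\\
\P\big(\eps^2P_w<(M-1)n,\ \eps^4V_w'\ge An/2\big)&\le e^{(M+K-\lambda A/2)n}.
\end{align*}
There are at most $(3M)^n$ such words. Choose $M$ and then $A$ so that each of the three bounds is at most $(3M)^{-n}e^{-n}$. With probability at least $1-3e^{-n}$, none of the three events occurs for any word.

In that case the algorithm stops for every word. Indeed, if it did not, each of the at least $(M-1)n$ zeros would clear $s$ edges, forcing $\eps^2P_w\ge(M-1)n$. Moreover $V_w+V_w'<An\eps^{-4}$ for every word. It remains to apply this to the word of $\Lambda$, truncated or padded with zeros to length $Mn$.
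\end{proof}

To pass from sets to dual paths we use interfaces. Given a colouring of the vertices in black and white, every triangle has either no sides or exactly two sides with endpoints of different colours. Crossing such edges one after another, starting from a boundary edge $e$ of this kind, produces a dual path, the \textbf{interface} from $e$. It is infinite or ends at another boundary edge.

\begin{lem}\label{lem:contour}
Let $S\ni\rho$ be finite and connected. Colour $S$ black and all other vertices white. Let $e$ be the boundary edge just left of the leftmost boundary vertex of $S$. The interface from $e$ has fewer than $|\partial_ES|$ triangles and ends to the right of $e$. If its hull has $H$ triangles, then $|S|_E\le6H$, and $e$ is one of the first $3H$ boundary edges to the left of $\rho$.
\end{lem}

\begin{proof}
The interface crosses distinct edges of $\partial_ES$, and no boundary edge to the left of $e$ belongs to $\partial_ES$. This gives the first claim. Drawn as a curve, the interface cuts off a bounded region containing the black endpoint of $e$. It crosses no edge inside $S$, so the region contains $S$. Every triangle meeting the region is in the hull. Hence the edges incident to $S$, and the boundary edges from $e$ to $\rho$, are among the at most $3H$ edges of the hull.
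\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:anchored}, lower bound]
By Borel--Cantelli, almost surely for all large $n$ the conclusion of Proposition \ref{prop:cover} holds for all boundary edges within $3A(n+1)\eps^{-4}$ steps of $\rho$ along the boundary. Let $S\ni\rho$ be finite and connected with $|S|_E$ large. Take $H$ from Lemma \ref{lem:contour} and put $n=\lfloor H\eps^4/A\rfloor$. The hull of the interface has at least $An\eps^{-4}$ triangles, so the interface has more than $n/\eps$ triangles. Thus
\[
|\partial_ES|>\frac n\eps\ge\frac{\eps^3}{6A}\,|S|_E-\frac1\eps ,
\]
and $i_E^*(T)\ge\eps^3/(6A)$.
\end{proof}

\subsubsection{The upper bound}

\begin{proof}[Proof of Theorem \ref{thm:anchored}, upper bound]
Reveal successive dual layers over a single boundary edge $e$. By \eqref{eq:length} and $\E X>0$, we have $\ell_k\to\infty$ almost surely. The right endpoint $z_k$ of $I_k$ lies on the original boundary, say $y_k$ edges beyond the right endpoint of $e$.

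The increments of $y_k$ are the variables $O_+$ of the successive layers. Their conditional means tend to $v$ by \eqref{eq:v}, and their conditional second moments are at most $\E R^3<\infty$ by \eqref{eq:over}. The law of large numbers for martingales gives $y_k/k\to v$ almost surely. The degrees of the boundary vertices are identically distributed, and they are integrable because $\E|B_1|<\infty$. Borel--Cantelli then gives $\deg(z_k)/k\to0$ almost surely. Finally, by (a) there is a simple curve from the midpoint of $e$ to $z_k$ which meets only $k$ edges before reaching $z_k$.

Now carry out this construction in the complement of $B_r$, which has law $\H_\alpha$ and is independent of $B_r$. Take for $e$ the boundary edge just left of $\partial B_r$, and take $k=\lceil2L_r/v\rceil$. Since $L_r\to\infty$, with probability tending to $1$ we have $y_k>L_r$ and $\deg(z_k)\le k$.

On this event the curve separates $B_r$ from infinity. Delete the $k$ edges it meets and all edges at $z_k$, and let $S$ be the component of $\rho$ in what remains. Then $S$ is finite, it contains the vertices of $B_r$, and $|\partial_ES|\le2k$. Almost surely this happens for infinitely many $r$. By Theorem \ref{thm:growth} and \eqref{eq:v},
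\[
i_E^*(T)\le\frac4v\lim_{r\to\infty}\frac{L_r}{|B_r|}\le\frac{4\eps^2}v\le\frac{8\eps^3}\theta .
\]
For $\alpha\le5/6$ this is at most $96\eps^3$. For $\alpha>5/6$ we have $\eps^2>1/2$, and then $i_E^*(T)\le1\le96\eps^3$.
\end{proof}

\section{Percolation}\label{sec:perc}

Fix $p\in(p_c,1)$. In this section $c$ and $C$ may depend on $\alpha$ and $p$, and $\P$ is the joint law of the map and the colours. Let $\mathcal K$ be the black cluster of $\rho$. Degrees are taken in $T$. We first bound the size of finite clusters by peeling along an interface, as in \cite{An,AC,Ray}.

\begin{lem}\label{lem:finite}
For every integer $n\ge1$, $\P(|\mathcal K|_E=n)\le Ce^{-cn}$.
\end{lem}

\begin{proof}
Condition on the colours of the boundary. Let $e$ be a boundary edge with white left endpoint and black right endpoint. We claim that
\begin{equation}\label{eq:interface}
\P\left(\begin{array}{c}\text{the interface from $e$ ends to the right of $e$}\\ \text{and its hull has at least $H$ triangles}\end{array}\right)\le Ce^{-cH}.
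\end{equation}

Peel $e$, and then keep peeling the edge through which the interface enters the unrevealed map, each time revealing the colour of the third vertex. Among the boundary edges created by the exploration, those to the left of the current edge have white endpoints, and those to its right have black endpoints. The process stops when a step to the left lands on a black vertex, or a step to the right lands on a white vertex. The interface then enters the enclosed polygon and can leave it only through the boundary of $T$. So it ends to the left of $e$ in the first case and to the right of $e$ in the second.

Put $D_t=1$ if step $t$ finds a black internal vertex, and $D_t=-R_t$ otherwise. The pairs $(D_t,F_t)$ may be taken from an infinite i.i.d.\ sequence. They have exponential moments by Lemma \ref{lem:moment}, and
\[
\E D_t=\alpha p-\theta(1+\mu)=\alpha(p-p_c)>0 .
\]
While the process runs, the number of created edges to the right of the current edge after step $t$ is at least $D_1+\dots+D_t$. A step to the right can land on a white vertex only by going beyond all these edges. So stopping on the right at step $t$ forces $D_1+\dots+D_t<0$. The hull of the interface then has at most $F_1+\dots+F_t$ triangles. For any $\zeta>0$, the probability in \eqref{eq:interface} is therefore at most
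\[
\sum_{t>\zeta H}\P(D_1+\dots+D_t<0)+\P\big(F_1+\dots+F_{\lfloor\zeta H\rfloor}\ge H\big).
\]
For small $\zeta$, Chernoff bounds give \eqref{eq:interface}.

If $|\mathcal K|_E=n$, apply Lemma \ref{lem:contour} to $S=\mathcal K$. Every edge of $\partial_E\mathcal K$ has a white endpoint, so the interface in that lemma is a percolation interface. Summing over $H$ and $e$ gives $\P(|\mathcal K|_E=n)\le\sum_{H\ge n/6}3H\cdot Ce^{-cH}$, which proves the lemma.
\end{proof}

The passage from this tail bound to expansion follows an argument of Pete \cite{Pe}, also used in \cite{HH}.

\begin{proof}[Proof of Theorem \ref{thm:perc}]
Let $\partial_\bullet S$ be the set of black vertices outside $S$ which have a neighbour in $S$. Fix $T$ and a connected set $S\ni\rho$ with $|S|_E=n$. It has at most $n$ outer neighbours, and for any set $U$ of them,
\[
\P(S\text{ is black},\ \partial_\bullet S=U\mid T)=\Big(\frac p{1-p}\Big)^{|U|}\P(\mathcal K=S\mid T).
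\]
Sum over $U$ and $S$ and average over $T$. The probability that some connected black set $S\ni\rho$ has $|S|_E=n$ and $|\partial_\bullet S|\le2\eta n$ is at most
\[
\P(|\mathcal K|_E=n)\sum_{j\le2\eta n}\binom nj(1-p)^{-j}.
\]
By Lemma \ref{lem:finite} this is summable in $n$ when $\eta$ is small. So almost surely there are only finitely many such sets.

It follows that almost surely each vertex $z$ lies in only finitely many finite connected black sets with $|\partial_\bullet S|<\eta|S|_E$. Indeed, suppose that, given $T$, this fails for $z$ with positive probability. Colour a fixed path from $\rho$ to $z$ black and add it to each of the sets. The modified configurations still have positive probability, and $|\partial_\bullet S|$ grows by a bounded amount. This contradicts the previous paragraph.

Within its cluster, a black set $S$ has at least $|\partial_\bullet S|$ boundary edges and degree sum at most $|S|_E$. So every infinite cluster has anchored expansion constant at least $\eta$. Taking for $S$ the balls of the cluster shows that their sizes eventually grow by a factor of at least $1+\eta$ at each step. Theorem \ref{thm:growth} gives an exponential upper bound. Finally, an infinite connected locally finite graph with anchored expansion is transient; see \cite{Th} and \cite[Chapter 6]{LP}.
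\end{proof}

\section{Conclusion}

Theorem \ref{thm:anchored} gives the order of the expansion constant but not its value.

\begin{question}
Does $(3\alpha-2)^{-3/2}\,i_E^*(T)$ converge as $\alpha\downarrow2/3$? If so, can the limit be expressed through the hyperbolic Brownian plane of \cite{B1}?
\end{question}

The random walk on $T$ has positive speed \cite{ANR}. The corresponding statement for clusters is the one part of \cite[Question 6.2]{Ray} that we do not settle.

\begin{question}
Does the simple random walk on an infinite cluster have positive speed for every $p>p_c$?
\end{question}

\appendix
\section{Proof of Lemma \ref{lem:depth}}\label{app}

For $j\ge1$, let $Z_p^{[j]}$ be the sum of $q^N$ over rooted triangulations of the $p$-gon with a marked vertex at distance at least $j$ from the boundary. Put
\[
f_j(x)=\alpha\sum_{p\ge2}\beta^{p-2}Z_p^{[j]}x^{p-1},\qquad x\in[0,1].
\]
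Then $f_j(0)=0$ and $f_j\le f_1$, and \eqref{eq:slot} gives $f_1(x)=hxG'(hx)$.

\paragraph{Slots with glued ends.}
We shall meet slots in which the two ends of the base are glued together. To avoid a loop, such a slot must have no edge joining these ends. Suppose that a slot with base length $n\ge1$ has such an edge, and cut along the one nearest the apex. We obtain an arbitrary triangulation of an $(n+1)$-gon, and a triangulation of a triangle in which the cut side has no parallel edge. The case $n=1$ shows that the latter have total weight $Z_3(q)/Z_2(q)$. So the forbidden slots with base length $n$ have probability $\kappa\,\nu(n-1)$, where $\kappa=\beta Z_3(q)/Z_2(q)$. We set $b_j=\kappa f_j(\nu(0))$.

\paragraph{A recursion for $f_j$.}
Take a $p$-gon whose marked vertex is at distance at least $j+1$ from the boundary. Remove the triangles having a boundary vertex, and keep the component containing the marked vertex. Every removed triangle touches the outer boundary, which is connected, so this component has no holes or pinch points. It is a triangulation of a $k$-gon with $k\ge2$. Its boundary vertices are at distance $1$ from the outer boundary, and the marked vertex is at distance at least $j$ from them.

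As in Section \ref{sec:layer}, each side of the $k$-gon carries a triangle pointing to the outer boundary. Between these triangles lie $k$ slots, whose bases make up the outer boundary. Call the slot containing the root edge the first one, and root the $k$-gon at its apex. The original map corresponds bijectively to the marked $k$-gon, the $k$ slots, and an edge in the base of the first slot. There is one restriction: if all the other bases have length $0$, then the first slot has glued ends.

A slot together with its apex has weight $q\beta^\xi q^N$, which is $\beta$ times its probability as a free slot. Therefore
\begin{align}
f_{j+1}(x)&=\sum_{k\ge2}\alpha\beta^{k-2}Z_k^{[j]}\Big(g'(x)g(x)^{k-1}-\kappa\,\nu(0)^{k-1}\sum_{n\ge1}n\,\nu(n-1)x^{n-1}\Big)\notag\\
&=f_j(g(x))\,g'(x)-b_j\,\big(xg(x)\big)'.\label{eq:rec}
\end{align}

\paragraph{A formula for $\E N_j$.}
Take a slot with apex $t$ and a marked vertex of depth at least $j+1$. Decompose it in the same way, now removing only the triangles with a vertex in the base. There are two cases.

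If $t$ is a vertex of the $k$-gon, there are two slots with apex $t$, one on each side, and $k-1$ further slots. No ends are glued. This case contributes
\[
\alpha\sum_{k\ge2}Z_k^{[j]}\beta^{k-1}\alpha^{-2}=hf_j(1).
\]

Otherwise there are $k$ slots, and $t$ is one of the $n-1$ intermediate vertices of the base of one of them, where $n\ge2$ is the length of that base. The two edges of this base at $t$ carry no factor $\beta$. The ends of this base are glued exactly when all the other bases have length $0$. This case contributes
\[
\sum_{k\ge2}\alpha\beta^{k-2}Z_k^{[j]}\sum_{n\ge2}(n-1)\big(\nu(n)-\kappa\,\nu(n-1)\nu(0)^{k-1}\big)=(\mu-h)f_j(1)-\mu b_j .
\]
Adding the two cases gives $\E N_j=\mu\,(f_j(1)-b_j)$.

\paragraph{Summation.}
Let $\mathsf f=\sum_{j\ge1}\mu^jf_j(1)$ and $\mathsf b=\sum_{j\ge1}\mu^jb_j$. Both are finite since $f_j\le f_1$. At $x=1$, \eqref{eq:rec} reads $f_{j+1}(1)=\mu f_j(1)-(1+\mu)b_j$. Hence
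\[
\mathsf f-\mu f_1(1)=\mu^2\mathsf f-\mu(1+\mu)\mathsf b .
\]
Since $f_1(1)=\mu(1+\mu)/\eps$, we get $\mathsf f=\mu^2/\eps^2-\mu\mathsf b/\eps$, and so
\[
\sum_{j\ge1}\mu^{j-1}\E N_j=\mathsf f-\mathsf b=\frac{\mu^2-\eps\mathsf b}{\eps^2}.
\]

It remains to show that $\eps\mathsf b=\gamma$. Define
\[
\omega_j(u)=-u\,x'(u)f_j(x(u)),\qquad \chi(u)=-u\frac{d}{du}\big[x(u)x(\mu u)\big].
\]
By Lemma \ref{lem:iterate}, \eqref{eq:rec} becomes $\omega_{j+1}(u)=\omega_j(\mu u)-b_j\chi(u)$. The same lemma and direct differentiation give
\[
\omega_1(u)=\frac{\mu(1-\mu^2)\,u(1-u)}{(1-\mu u)^2(1-\mu^2u)},\qquad
\chi(u)=\frac{\eps(1-\mu^2)\,u(1-\mu^3u^2)}{(1-\mu u)^2(1-\mu^2u)^2}.
\]
As $x(1)=0$, we have $\omega_{j+1}(1)=0$. Iterating the recursion therefore gives
\[
\omega_1(\mu^j)=\sum_{i=1}^jb_i\,\chi(\mu^{j-i}),\qquad j\ge0 .
\]
Multiply by $\mu^j$ and sum over $j$. This gives $\sum_j\mu^j\omega_1(\mu^j)=\mathsf b\sum_j\mu^j\chi(\mu^j)$, which by \eqref{eq:gamma} says that $\eps\mathsf b=\gamma$. \qed

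\medskip
Finally, $1-\mu^{j+1}\ge(j+1)\mu^j\eps$, so the first sum in \eqref{eq:gamma} is at most $2\eps^{-2}$. The term $j=0$ of the second sum is at least $\frac34\eps^{-3}$. Thus $0<\gamma\le3\eps$, which justifies the remark on the ratio of ball to hull made after Theorem \ref{thm:growth}.

\end{document}
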